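# AGING AND RESPONSE ON THE CONTINUOUS PARISI TREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchaud and Dean solved their trap model on Parisi's tree for a fixed number of levels and infinite branching. They left open the continuous tree and its fluctuation–dissipation relation. We solve both problems, with error bounds that are uniform in the two times and in the branching numbers. Their product of Beta variables is replaced by a random recursion cut off at the ergodic time of each level. On a tree of $M$ levels, and up to errors of order $M^{-1/2}$, the correlation function of a typical sample is the smaller of an explicit aging function and an explicit stationary one, and it is ultrametric in time. When the Zeeman energy of each vertex is added to its barrier, the thermoremanent magnetisation is $(H/T)\int_0^C x(q)\,dq$. The fluctuation–dissipation ratio is therefore Parisi's function, as mean-field theory predicts for spin glasses with full replica symmetry breaking.

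*E io non scenderò più! (I. Calvino)*

## I. INTRODUCTION

Trap models attribute aging to metastable states whose lifetimes have infinite mean [1]. Bouchaud and Dean [2] placed such traps on the $M$ levels of a tree. Level $j$ carries an overlap $q_j$ and a tail exponent $x_j<1$, so that the tree encodes a Parisi function $x(q)$. Their main result is the probability that the first $j$ levels do not move between $t_w$ and $t_w+t$:

$$\Pi_j(t,t_w)=P\Big(U_1\cdots U_j>\frac{t}{t_w+t}\Big),\tag{1}$$

where the $U_i$ are independent Beta$(1-x_i,x_i)$ variables. Here $M$ is fixed, the branching numbers are sent to infinity, and then so are the times. Finite branching was discussed only qualitatively for $M>1$. The extension to a continuous tree and the form of the fluctuation–dissipation theorem (FDT) were both posed as open problems.

The closest later work is that of Fontes and Hernández [3]. They proved (1) and obtained scaling limits of the whole process, on aging and on ergodic time scales. They note that the limit processes can be continued to infinitely many levels, but their theorems are for fixed depth. Infinite-depth limits are known for the different dynamics of Sasaki and Nemoto [4–6]. In [5] the depth diverges after the volume, all exponents tend to 1, and the correlation remains a function of $t/t_w$.

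Mean-field theory [7–9] makes two predictions for a continuous $x(q)$. The correlation should be ultrametric in time, and the FDT ratio $X(C)$ should equal $x(C)$. A single layer of traps with $x<1$ has neither property [2,10]. Bertin and Bouchaud [11] found ultrametricity at the critical exponent $x=1$, but with $X\to1$, and they stressed that it is unrelated to Parisi's function.

We show that a deep tree has both properties. For the correlation $C$ and the thermoremanent magnetisation (TRM) $\mathcal M$ we prove

$$C(t_w+t,t_w)\simeq\min\{C_{\rm ag}(t/t_w),\,C_{\rm eq}(t)\},\qquad \mathcal M(t_w+t,t_w)\simeq\frac HT\int_0^{C}x(q)\,dq .\tag{2}$$

The functions $C_{\rm ag}$ and $C_{\rm eq}$ are explicit, and no limits have to be taken in a prescribed order. Section II extends (1) to any depth and any branching, and derives the first relation. Section III derives the second. The single-layer estimates are proved in Appendix A.

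## II. THE MODEL AND ITS SOLUTION AT LARGE DEPTH

Throughout, $\langle\cdot\rangle$ is the average over the dynamics at fixed traps, while $P$ and $E$ refer to the dynamics and the traps together. The letter $c$ denotes absolute constants.

### A. One layer

Take $N\ge2$ traps with independent lifetimes,

$$P(\tau_i>\tau)=(\tau_0/\tau)^x,\qquad \tau\ge\tau_0,\quad 0<x<1 .\tag{3}$$

The occupied trap $i$ rings at rate $1/\tau_i$. The system then moves to a uniformly chosen trap, possibly the same one. The initial trap is uniform. The *age* $A(a)$ is the time elapsed at time $a$ since the last ring, or $a$ if there has been none.

At fixed traps, let $p_i(a)$ be the probability of being in $i$, and let $u(a)=\sum_ip_i(a)/\tau_i$. Decomposing according to the age $y$ gives

$$p_i(a)=\frac1N\Big[e^{-a/\tau_i}+\int_0^au(a-y)\,e^{-y/\tau_i}\,dy\Big].\tag{4}$$

Following [2], let $a$ be exponential with mean $\theta$. By (4), the joint density of the trap $i$ and the age $y$ is then proportional to $e^{-y/\theta-y/\tau_i}$. So trap $i$ is occupied with probability

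$$\frac{w_i}{\sum_kw_k},\qquad w_i=\frac{\tau_i}{\theta+\tau_i},\tag{5}$$

and given this, the age is exponential with mean $\theta w_i$. We write $W$ for the value of $w_i$ at the occupied trap. These statements are exact for every $N$.

### B. Many layers

Each vertex of level $j-1$ has $N_j\ge2$ children, for $1\le j\le M$. Each vertex $v$ of level $j$ carries an independent $\tau_v$ of law (3), with parameters $x_j$ and $\tau_{0j}$. A state is a branch $(v_1,\dots,v_M)$, initially uniform. Each $v_j$ rings at rate $1/\tau_{v_j}$. When it does, the levels $j,\dots,M$ are *reset*: their vertices are redrawn uniformly below $v_{j-1}$. This is the dynamics of [2].

We assume only that

$$M\ge2,\qquad \eta\le x_j\le1-\eta\quad\text{for some }\eta\in[1/M,\,1/2].\tag{6}$$

The $x_j$ need not be ordered, and the $\tau_{0j}$ need not be separated. Put

$$t_+=t_w+t,\qquad \tau_*=\max_j\tau_{0j},\qquad \tau^j_{\rm erg}=\tau_{0j}N_j^{1/x_j},\qquad L=M^{10/\eta}.$$

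Let $A_j(a)$ be the time elapsed at time $a$ since the last reset of level $j$, counting time 0 as a reset, and let $A_0(a)=a$. Then $A_j$ is nonincreasing in $j$, and $\Pi_j(t,t_w)=P(A_j(t_+)>t)$.

Let $\mathcal F_j$ be generated by the traps and the entire history of the first $j$ levels. These levels evolve autonomously, so the traps of level $j$ are independent of $\mathcal F_{j-1}$. Given $\mathcal F_{j-1}$, level $j$ is therefore a single layer with independent traps, started uniformly and run for a time $A_{j-1}$. In particular, **$(A_j(a))_j$ is a Markov chain in $j$ under $P$.**

With $U_j$ as in (1), define

$$\Theta_0=t_+,\qquad \Theta_j=\min\big(U_j\,\Theta_{j-1},\ \tau^j_{\rm erg}\big).\tag{7}$$

In logarithmic variables this is a recursion of Lindley's type [12].

**Theorem 1.** *For all $t_+>0$, $t\ge L\tau_*$ and $0\le j\le M$,*

$$P(\Theta_j>Lt)-\frac{10}M\ \le\ P\big(A_j(t_+)>t\big)\ \le\ P(\Theta_j>t/L)+\frac{10}M .\tag{8}$$

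If all ergodic times exceed $t_+$, then $P(\Theta_j>t)$ is the right side of (1). At fixed $\eta$ the factor $L$ is polynomial in $M$, whereas the relaxation will be seen to extend over a range of times exponential in $M$.

*Proof.* Let $f(a)=P(A_j(a)>t)$. By Property A-1, each transition kernel of the chain of ages preserves nondecreasing functions. Hence $f$ is nondecreasing.

Let $a$ be exponential with mean $\theta_0$. Applying (5) level by level shows that $A_j(a)$ is exponential with a random mean $\theta_j$. Here $\theta_j=W_j\theta_{j-1}$, and given the past, $W_j$ has the law of $W$ for level $j$ with $\theta=\theta_{j-1}$. Thus

$$E f(a)=E\,e^{-t/\theta_j}.\tag{9}$$

Put $\Lambda=M^{2/\eta}$, so that $L=\Lambda^5$ and $\Lambda\ge M^2$. As long as $\theta_{j-1}\ge\Lambda\tau_*$, draw the pair $(W_j,U_j)$ from the coupling of Property A-2. Afterwards draw them independently. Given the past, $U_j$ always has its Beta law, so the $U_j$ are independent.

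Let $\Theta'_j$ solve (7) with initial value $\theta_0$. With probability at least $1-8/M$, all the couplings succeed. Induction then gives $\Lambda^{-4}\Theta'_j\le\theta_j\le\Lambda\Theta'_j$ whenever $\theta_{j-1}\ge\Lambda\tau_*$. Both sequences decrease, so on this event, for every $z\ge\Lambda\tau_*$,

$$\theta_j>z\ \Rightarrow\ \Theta'_j>z/\Lambda,\qquad\qquad \Theta'_j>\Lambda^4z\ \Rightarrow\ \theta_j>z .\tag{10}$$

The second implication follows by induction on the levels up to $j$.

For the upper bound take $\theta_0=Mt_+$. Then $P(a<t_+)\le1/M$ and $\Theta'_j\le M\Theta_j$. Monotonicity of $f$, (9) and (10) give

$$f(t_+)\le Ef(a)+\frac1M\le P(\theta_j>t/M)+\frac2M\le P\Big(\Theta_j>\frac t{M^2\Lambda}\Big)+\frac{10}M .$$

For the lower bound take $\theta_0=t_+/M$. Then $P(a>t_+)=e^{-M}$ and $\Theta'_j\ge\Theta_j/M$, so

$$f(t_+)\ge Ef(a)-\frac1M\ge P(\theta_j>Mt)-\frac2M\ge P(\Theta_j>M^2\Lambda^4t)-\frac{10}M .$$

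Since $M^2\Lambda^4\le L$, this proves (8). ∎

### C. The continuous tree and interrupted aging

Let $0=q_0<\dots<q_M=q_{EA}$, and put $\Delta q_j=q_j-q_{j-1}$ and $\delta=\max_j\Delta q_j$. Give each vertex $v$ of level $j$ an independent, bounded, centred magnetisation $m_v$ of variance $\Delta q_j$. The magnetisation of a branch is $\sum_jm_{v_j}$. We always average over the $m_v$, but the functions $C$ and $\mathcal M$ refer to a *fixed* sample of traps.

The autocorrelation of the magnetisation is

$$C(t_+,t_w)=\langle q_D\rangle,$$

where $D$ is the number of levels shared by the branches at times $t_w$ and $t_+$. Let $K=\max\{j:A_j(t_+)>t\}$ be the number of levels not reset between these times. Then $K\le D$. The correlation used in [2] is $E\,q_K$, which ignores returns. The next theorem covers both.

The variable $\xi_j=-\log U_j$ has mean $\mu(x_j)$ and variance $\sigma^2(x_j)$. In terms of the digamma function $\psi$,

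$$\mu(x)=\psi(1)-\psi(1-x)=\sum_{n\ge1}\frac{x}{n(n-x)}\ge x,\qquad \sigma^2(x)=\psi'(1-x)-\psi'(1)\le\frac1{(1-x)^2}.\tag{11}$$

Define the deterministic version of (7), and the level at which it crosses $\log t$:

$$b_0=\log t_+,\qquad b_j=\min\big(b_{j-1}-\mu(x_j),\ \log\tau^j_{\rm erg}\big),\qquad k=\max\{j:b_j>\log t\}.\tag{12}$$

Put $\varepsilon=\delta\sqrt M/\eta^2$. This is of order $M^{-1/2}$ for equally spaced overlaps and fixed $\eta$.

**Theorem 2.** *For all $t_w>0$ and $t\ge L\tau_*$,*

$$E|K-k|+E|D-k|\le c\sqrt M/\eta^2,\qquad E\,|C(t_+,t_w)-q_k|\le c\,\varepsilon .\tag{13}$$

*For all $0<t_1<t_2<t_3$ with both gaps at least $L\tau_*$,*

$$E\,\big|C(t_3,t_1)-\min\{C(t_3,t_2),\,C(t_2,t_1)\}\big|\le c\,\varepsilon .\tag{14}$$

*Proof.* Let $Z=\max_j|\sum_{i\le j}(\xi_i-\mu(x_i))|$. Doob's inequality and (11) give $EZ\le2\sqrt M/\eta$.

Unfolding (7) writes $\log\Theta_j$ as a minimum of terms, each a constant minus a sum of consecutive $\xi_i$. The same expression with the means in place of the $\xi_i$ is $b_j$. Hence $|\log\Theta_j-b_j|\le2Z$.

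Put $V=2Z+\log L$, so that $EV\le14\sqrt M/\eta$. The sequence $b_j$ drops by at least $\eta$ at each step. By Theorem 1, both $P(K\ge k+1+l)$ and $P(K<k-l)$ are therefore at most $P(V>\eta l)+10/M$, for $l\ge0$. Summing over the $M$ levels,

$$E|K-k|\le10+2\,(1+EV/\eta)\le c\sqrt M/\eta^2 .$$

We next control returns. For $j\ge i+2$, the event $\{K=i,\ D\ge j-1\}$ belongs to $\mathcal F_{j-1}$. On it, level $j-1$ is at the same vertex at both times and has been reset in between. Given $\mathcal F_{j-1}$ and the traps, $v_j(t_w)$ and $v_j(t_+)$ are then independent children of that vertex. They coincide with probability at most $\max_np_n(A_{j-1}(t_+))$.

By Property A-4, the average of this over the traps of level $j$ is at most $1-\eta/20$. Iterating gives $P(D-K>l)\le(1-\eta/20)^l$, so $E(D-K)\le20/\eta$. This proves the first part of (13). The second follows from $|C-q_k|\le\delta\langle|D-k|\rangle$.

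Finally, on every trajectory, $K$ for the interval $[t_1,t_3]$ is the smaller of its values for $[t_1,t_2]$ and $[t_2,t_3]$. By (13), $E|q_K-C|\le c\varepsilon$ for each of the three intervals. This gives (14). ∎

To make $q_k$ explicit, note that $b_j$ is the smaller of two decreasing sequences:

$$b^{\rm ag}_j=\log t_+-\sum_{i\le j}\mu(x_i),\qquad b^{\rm eq}_j=\min_{1\le i\le j}\Big[\log\tau^i_{\rm erg}-\sum_{i<l\le j}\mu(x_l)\Big],$$

with $b_0^{\rm eq}=+\infty$. Let $C_{\rm ag}$ and $C_{\rm eq}$ be the overlaps of the last levels at which these exceed $\log t$. The first depends only on $t/t_w$ and the second only on $t$, and

$$q_k=\min\{C_{\rm ag}(t/t_w),\ C_{\rm eq}(t)\}.\tag{15}$$

**The continuous limit.** Let $x(q)$ be continuous on $[0,q_{EA}]$ with values in $(0,1)$. Take $q_j=j\delta$, $\delta=q_{EA}/M$ and $x_j=x(q_j)$. The sums above become Riemann sums for

$$\Psi(q)=\int_0^q\big[\psi(1)-\psi(1-x(q'))\big]\,dq' .$$

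As $M\to\infty$, the aging branch is given by

$$\Psi(C_{\rm ag})=\delta\,\log\Big(1+\frac{t_w}t\Big),\tag{16}$$

with $C_{\rm ag}=q_{EA}$ if the right side exceeds $\Psi(q_{EA})$. Suppose that $\delta\log\tau^j_{\rm erg}-g(q_j)\to0$ uniformly, for a continuous function $g$. Then the stationary branch is given by

$$\min_{q\le C_{\rm eq}}\big[g(q)+\Psi(q)\big]-\Psi(C_{\rm eq})=\delta\log t ,\tag{17}$$

with $C_{\rm eq}=0$ or $q_{EA}$ when the right side lies above or below the range of the left side.

We may also allow $x(0)=0$ or $x(q_{EA})=1$, by clipping the $x_j$ to $[M^{-1/5},1-M^{-1/5}]$. Then $\varepsilon=O(M^{-1/10})$ and $\delta\log L\to0$, so the same limits hold.

These formulas have three consequences.

(i) With $t_w=e^{w/\delta}$ and $t=t_w^\alpha$ for $0<\alpha<1$, Eq. (16) becomes $\Psi(C_{\rm ag})=w(1-\alpha)$. Each value of the correlation has its own time scale, and $x(q)$ determines these scales. For a linear function $x(q)=q/\hat q$, with $\gamma$ Euler's constant, (16) reads

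$$\Gamma(1-x)\,e^{-\gamma x}=(1+t_w/t)^{\delta/\hat q},\qquad x=C_{\rm ag}/\hat q .$$

(ii) In [2] it was suggested that, for $t\ll t_w$, the correlation is the overlap of the level whose ergodic time is $t$. This is the function $C_{\rm eq}$ when $\tau_{\rm erg}^j\le e^{-\mu(x_j)}\tau_{\rm erg}^{j-1}$ for all $j$. If the ergodic times decrease more slowly, resets from above decorrelate a level earlier, and (17) must be used.

(iii) Suppose $\eta$ is fixed and all ergodic times exceed $t_+$. Theorem 1 and the Berry–Esseen inequality give

$$\Pi_j=\Phi\left(\frac{\log(1+t_w/t)-\sum_{i\le j}\mu(x_i)}{\big(\sum_{i\le j}\sigma^2(x_i)\big)^{1/2}}\right)+O\Big(\frac{\log M}{\sqrt j}\Big),\tag{18}$$

where $\Phi$ is the normal distribution function. So the order $\sqrt M$ of the fluctuations of $K$ in (13) cannot be improved.

## III. RELATION WITH THE MEASURED RESPONSE

### A. Thermoremanent magnetisation

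The lifetime $\tau_v$ is the Arrhenius time of a barrier. In a field $H$ we add the Zeeman energy $Hm_v$ to that barrier and keep the dynamical rule. Thus $\tau_v$ becomes $\tau_ve^{hm_v}$, with $h=H/T$. The TRM $\mathcal M(t_+,t_w)$ is the magnetisation at time $t_+$, to first order in $h$, when the field is applied during $[0,t_w]$.

For $M=1$ this is the case $\zeta=1$ of the rule in [2]. For $M>1$ it differs from that rule, in which every rate is modified through the total magnetisation of the branch.

Consider one layer first. Let $G_i(y)$ be the probability of being in $i$ at time $y$ after starting there. Multiply $\tau_i$ by $e^{h_i}$ during $[0,a-t]$. The backward equation is $G_i'=(p_i-G_i)/\tau_i$, and first-order perturbation of the generator gives

$$\frac{\partial p_i(a)}{\partial h_i}=\int_t^ap_i(a-y)\,\frac{G_i(y)-p_i(y)}{\tau_i}\,dy=\int_t^ap_i(a-y)\,\big(-G_i'(y)\big)\,dy .\tag{19}$$

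Let $r(a,t)$ be the sum of (19) over $i$, with $r(a,t)=0$ for $t\ge a$.

On the tree, averaging over the $m_v$ removes all cross terms. What remains is the response of the occupation of each vertex to its own barrier. That barrier does not affect the levels above. Conditioning on their history, we obtain the exact formula

$$\mathcal M(t_+,t_w)=h\sum_j\Delta q_j\,\langle r_j\rangle,\qquad r_j=r\big(A_{j-1}(t_+),t\big),\tag{20}$$

where $r_j$ is computed with the traps of the children of $v_{j-1}(t_+)$.

Parisi's parameter enters through an integration by parts. The variables $\epsilon_i=\log(\tau_i/\tau_0)$ are exponential with rate $x$, and $r(a,0)=\sum_i\partial p_i(a)/\partial\epsilon_i$. Since $\sum_ip_i=1$,

$$E\,r(a,0)=x\,\big(1-\rho(a)\big),\qquad \rho(a)=N\,E\big[p_1(a)\,\big|\,\tau_1=\tau_0\big]\ge0 .\tag{21}$$

This holds for every $N$ and $a$, whether the layer is aging or has equilibrated.

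To bound $\rho$, call a trap shallow if $\epsilon_i\le1/x$. By (19), $p_1$ increases with $\tau_1$. So a shallow trap is occupied at time $a$ with probability at least $(1-e^{-1})\rho\ge\rho/2$. On the other hand, the probability that a shallow trap is occupied and $A(a)>t$ is at most $\exp(-e^{-1/x}t/\tau_0)$. Under (6), and for $t\ge L\tau_*$, this is at most $1/M$. Hence

$$\rho(a)\le2P(A(a)\le t)+2/M .$$

Combining this with (21) and Property A-3 gives $0\le E\,r(a,t)\le x$ for all $a$, and

$$x-E\,r(a,t)\le4P(A(a)\le t)+2/M\qquad(a\ge2t).\tag{22}$$

Let $x(q)=x_j$ for $q_{j-1}<q\le q_j$, and put $Y(q)=\int_0^qx(q')\,dq'$.

**Theorem 3.** *For all $t_w>0$ and $t\ge L\tau_*$, and for any branching numbers,*

$$\Big|\,\frac{E\mathcal M(t_+,t_w)}h-\sum_jx_j\,\Delta q_j\,\Pi_j(t,t_w)\Big|\le c\,\frac{\delta\log M}{\eta^2},\tag{23}$$

$$E\,\Big|\frac{\mathcal M(t_+,t_w)}h-Y\big(C(t_+,t_w)\big)\Big|\le c\,\varepsilon .\tag{24}$$

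*Proof.* All ages are taken at time $t_+$. Put $\bar r_j=E[r_j|\mathcal F_{j-1}]$. By (22),

$$\big|\bar r_j-x_j\mathbf 1\{A_{j-1}>t\}\big|\le\mathbf 1\{t<A_{j-1}\le2t\}+4P(A_j\le t<A_{j-1}\,|\,\mathcal F_{j-1})+\frac2M .$$

We sum over $j$ and take expectations. The events $\{A_j\le t<A_{j-1}\}$ are disjoint, so the last two terms contribute at most 6.

By Theorem 1, the first term contributes at most $20+E\nu$, where $\nu$ is the number of $j<M$ with $t/L<\Theta_j\le2Lt$. Each step from such a $j$ lowers $\log\Theta$ by at least $\xi_{j+1}$, and the window has logarithmic width $\log(2L^2)$. The sum of $\min(\xi_{j+1},1)$ over these $j$ is therefore at most $\log(2L^2)+1$. Now $\xi_{j+1}$ is independent of $\Theta_j$, and

$$E\min(\xi_{j+1},1)\ge E(1-U_{j+1})=x_{j+1}\ge\eta .$$

Thus $\eta\,E\nu\le\log(2L^2)+1$.

The indicators of $\{A_{j-1}>t\}$ and $\{K\ge j\}$ differ for at most one $j$. We conclude that

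$$\sum_jE\,\big|\bar r_j-x_j\mathbf 1\{K\ge j\}\big|\le c\,\eta^{-2}\log M .\tag{25}$$

Together with (20), this proves (23).

For (24), note that $r_j$ is $\mathcal F_j$-measurable and that $0\le r_j\le3$ by Property A-3. So the $r_j-\bar r_j$ are bounded martingale differences, and

$$E\,\Big|\sum_j\Delta q_j(r_j-\bar r_j)\Big|\le3\delta\sqrt M .$$

We have $\sum_{j\le K}x_j\Delta q_j=Y(q_K)$, and $Y$ is 1-Lipschitz. By (25) and (13), it follows that $E|\sum_j\Delta q_jr_j-Y(q_k)|\le c\varepsilon$. By Jensen's inequality the same bound holds for $E|\mathcal M/h-Y(q_k)|$. A last use of (13) replaces $q_k$ by $C$. ∎

The FDT ratio $X$ is defined by $\mathcal M=h\int_0^CX(q)\,dq$ [2,7]. In the continuous limit, Theorem 3 therefore says that

$$X(q)=x(q).$$

The branching numbers change $C$ through (17), but they do not change the curve of $\mathcal M$ against $C$.

### B. Trees with few levels

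The same method gives the TRM in the regime of Eq. (1). As $N\to\infty$ at fixed times, $G_i(y)\to e^{-y/\tau_i}$ and $p_i=O(1/N)$. The mean of $r(a,t)$ then tends to $E[(A(a)-t)_+/\tau]$, where $\tau$ is the lifetime of the occupied trap.

By (4), given the age $A$, this lifetime has density proportional to $\tau^{-1-x}e^{-A/\tau}$. So $A/\tau$ is a Gamma$(x)$ variable conditioned to lie below $A/\tau_0$. Its mean is at most $x$ and tends to $x$ as $A/\tau_0\to\infty$. Using (1) for the law of the ages, we obtain

$$\frac{E\mathcal M}h\ \longrightarrow\ \sum_jx_j\,\Delta q_j\,E\Big(1-\frac{s}{U_1\cdots U_j}\Big)_+,\qquad s=\frac t{t_w+t}.\tag{26}$$

For $M=1$, differentiating in $s$ gives $X=1-s=t_w/t_+$, the known value [2,10].

Equation (26) shows why depth is needed. The last factor differs appreciably from 0 and 1 only for levels whose age is comparable to $t$. On a shallow tree these levels account for the whole decay. On a deep tree they are a vanishing fraction of the levels.

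## IV. DISCUSSION. TREES AND TIME SECTORS

The two mean-field predictions have separate origins in this model. Ultrametricity holds exactly for $K$ on each trajectory. It passes to $C$ because $K$ concentrates, the logarithm of the age being essentially a sum over many levels. The relation $X=x$ comes from the exponential distribution of the barriers, through (21). Unlike the critical mechanism of [11], both results are governed by the function $x(q)$ that defines the tree.

The response of a trap model depends on how the field enters the rates [10], and Theorem 3 is for the coupling specified in Section III A. Also, for $M\ge2$ the dynamics of [2] does not satisfy detailed balance, and its stationary law is not the Gibbs measure of the tree [3]. This is why $X=x$ survives after aging is interrupted: each level is continually rejuvenated by the slower ones above it. The situation resembles that of weakly driven mean-field glasses [13]. We make no claim about the microscopic dynamics of the Sherrington–Kirkpatrick model.

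We have not treated levels with $x\ge1$, lags shorter than $L\tau_*$, or changes of temperature. For the last of these, the Markov chain of ages should be a useful starting point, since it does not rely on the rates being constant in time.

## Appendix A – Some properties of a single layer

The notation is that of Section II A, with $G_i$ and $r$ as in Section III A.

**Property A-1.** *At fixed traps:*

*(a) $u$ is nonincreasing, and $0\le-G_i'(y)\le1/(ey)$;*

*(b) $p_i(a')\le2p_i(a)$ for $a\le a'\le2a$;*

*(c) $\langle\mathbf 1\{A(a)>t\}\rangle$ is nondecreasing in $a$.*

The monotonicity statements are special cases of results of Brown [14] on renewal processes with decreasing failure rate. We give a direct proof.

*Proof.* A single layer is reversible for the weights $\tau_i$. Let $P_y$ be its semigroup. In the scalar product with these weights, $Nu(y)=(\tau^{-1},P_y\tau^{-1})$. By the spectral theorem, $u$ and $G_i$ are positive mixtures of functions $e^{-\lambda y}$ with $\lambda\ge0$, and $G_i(0)=1$. Since $\lambda e^{-\lambda y}\le1/(ey)$, (a) follows.

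For (b), the forward equation gives

$$p_i(a')\le p_i(a)+\frac1N\int_0^{a'-a}u(a'-y)\,e^{-y/\tau_i}dy .$$

By (a) and (4), the last term is at most $p_i(a)$.

For (c), the probability that $A(a)\le t$ equals 1 when $a\le t$. When $a>t$ it equals $N^{-1}\sum_i\int_0^tu(a-y)e^{-y/\tau_i}dy$, which is nonincreasing in $a$. ∎

**Property A-2.** *Assume (6) for $x$. Put $n=M^2$, $\Lambda=n^{1/\eta}$ and $\tau_{\rm erg}=\tau_0N^{1/x}$. If $\theta\ge\Lambda\tau_0$, then $W$ can be coupled with a Beta$(1-x,x)$ variable $U$ so that, with probability at least $1-8/n$,*

$$\min(\theta U,\ \Lambda^{-4}\tau_{\rm erg})\le\theta W\le\min(\theta U,\ \Lambda\tau_{\rm erg}).$$

*Proof.* The density of $U$ is $\beta(w)=w^{-x}(1-w)^{x-1}/B$, with $B=\pi/\sin\pi x$. Note that $xB\ge1$ and $(1-x)B\ge1$. Put $w_0=\tau_0/(\theta+\tau_0)\le1/\Lambda$. Then

$$P(U<w_0)\le2w_0^{1-x}\le2/n .$$

Each $w_i$ has density $x(\tau_0/\theta)^xw^{-x-1}(1-w)^{x-1}$ on $[w_0,1)$. Let $\kappa=(\tau_{\rm erg}/\theta)^x$ and $S=\sum_{i\ge2}w_i$. By (5), $W$ has density

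$$\kappa xB\;\beta(w)\;E\frac1{w+S},\qquad w_0\le w<1,\tag{A1}$$

and $ES\le\kappa xB$.

*Case $\theta\le\tau_{\rm erg}n^{-1/x}$.* Here $\kappa\ge n$. By Jensen's inequality, (A1) is at least $\beta(w)\,\kappa xB/(1+\kappa xB)\ge(1-1/n)\beta(w)$. We can therefore make $W=U$ with probability at least $1-3/n$. Since $\theta\le\tau_{\rm erg}$, both inequalities then hold.

*Case $\theta>\tau_{\rm erg}n^{-1/x}$.* The ratio of (A1) to $\beta$ is decreasing. So $W$ is stochastically smaller than $U$ conditioned on $U\ge w_0$, and we can make $W\le U$ with probability at least $1-2/n$.

Put $y_i=\theta w_i$, so that $\frac12\min(\theta,\tau_i)\le y_i\le\tau_i$. A union bound gives

$$P(\theta W>\Lambda\tau_{\rm erg})\le P(\max_i\tau_i>\Lambda\tau_{\rm erg})\le\Lambda^{-x}\le1/n .$$

It remains to bound $P(\theta W<z)$ for $z=\Lambda^{-4}\tau_{\rm erg}$. Except with probability $(1-n/N)_+^N\le1/n$, some $\tau_i$ is at least $\tau_{\rm erg}n^{-1/x}$. In that case $\sum_iy_i\ge\frac12\tau_{\rm erg}n^{-1/x}$.

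Since $2z<\theta$, the inequality $y_i<z$ forces $\tau_i<2z$. Hence

$$E\sum_iy_i\mathbf 1\{y_i<z\}\le N\tau_0^x\,\frac{x}{1-x}\,(2z)^{1-x}\le\frac2\eta\,\tau_{\rm erg}\,\Lambda^{-4(1-x)} .$$

By (5), the trap $i$ is selected with probability $y_i/\sum_ky_k$. Therefore

$$P(\theta W<z)\le\frac1n+\frac4\eta\,n^{1/x-4(1-x)/\eta}\le\frac5n .$$

The last step uses $\eta\ge1/n$ and $4(1-x)/\eta\ge2+1/x$. The latter follows from $1-x\ge\eta$ and $x(1-x)\ge\eta/2$. The three failure probabilities add up to $8/n$. ∎

**Property A-3.** *At fixed traps, $0\le\partial p_i(a)/\partial\log\tau_i\le1$ and $0\le r(a,t)\le r(a,0)\le3$. For $a\ge2t$,*

$$r(a,0)-r(a,t)\le2\,\langle\mathbf 1\{A(a)\le t\}\rangle .$$

*Proof.* The integrand of (19) is nonnegative, $p_i\le1$, and $\int_0^a(-G_i')\le1$. This gives the bounds on $\partial p_i/\partial\log\tau_i$ and shows that $0\le r(a,t)\le r(a,0)$.

For $a\ge2t$, use A-1(b) and $G_i(t)\ge e^{-t/\tau_i}$:

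$$\sum_i\int_0^tp_i(a-y)(-G_i'(y))\,dy\le2\sum_ip_i(a-t)\big(1-e^{-t/\tau_i}\big)=2\,\langle\mathbf 1\{A(a)\le t\}\rangle .$$

Taking $t=a/2$ and using A-1(a) for the remaining range gives $r(a,0)\le2+\int_{a/2}^ady/(ey)<3$. ∎

**Property A-4.** *For all $N\ge2$ and $a\ge0$, $\;E\max_ip_i(a)\le1-x/20$.*

*Proof.* By (4), the largest $p_i$ belongs to the deepest trap. Let $\Delta$ be the gap between the two largest values of $\log\tau_i$. These values are shifted exponential variables, so $\Delta$ is exponential with rate $x$.

If the deepest trap is made exactly as deep as the second, its occupation is at most $1/2$ by symmetry. Property A-3 therefore gives $\max_ip_i\le\frac12+\Delta$. With probability $1-e^{-x/4}\ge x/5$ we have $\Delta\le1/4$, and then $\max_ip_i\le3/4$. ∎
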